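\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exm}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\D{\mathcal{D}}
\def\Gr{{\mathbf G}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\la{\lambda}

\title{On common energies of partitions and sums along graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We show that the largest doubling constant of a set $A$ all of whose partitions $A=X\sqcup Y$ have common energy at least $|X|^2|Y|^2/(K|A|)$ is $\exp(\Theta(K^{1/3}))$. This closes a gap left by Shkredov. The same method gives the asymptotically optimal exponent in the Elekes--Ruzsa theorem on sums along a connected graph, and the optimal dependence on the energy in the Green--Sisask regularity lemma.
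}

\section{Introduction}

Let $\Gr$ be an abelian group. For finite sets $A,B\subseteq\Gr$ write $A+B=\{a+b : a\in A,\ b\in B\}$, and let
\[
\D[A]:=\frac{|A+A|}{|A|}\,,\qquad
\E(A,B):=|\{(a,b,a',b')\in (A\times B)^2 ~:~ a+b=a'+b'\}|
\]
be the {\it doubling constant} and the {\it common additive energy}. Put $\E(A)=\E(A,A)$. A small sumset forces a large energy, since by the Cauchy--Schwarz inequality
\begin{equation}\label{f:CS}
\E(A,B)\,|A+B|\ge |A|^2|B|^2 .
\end{equation}
The Balog--Szemer\'edi--Gowers theorem \cite{BSz}, \cite{Gowers} is a partial converse.

\begin{theorem}\label{t:BSG}
Let $A\subseteq\Gr$ and $\E(A)\ge|A|^3/K$, where $K\ge2$. Then there is $A'\subseteq A$ with $|A'|\ge K^{-O(1)}|A|$ and $\D[A']\le K^{O(1)}$.
\end{theorem}

This theorem describes only a small part of $A$. Shkredov \cite{Sh1} discovered that the common energies of {\it subsets} control the whole set: if $\E(X,Y)\ge|X||Y|^2/K$ for all $X,Y\subseteq A$ with $|X|\ge|A|/2$, then $\D[A]\le K^{O(1)}$. His proof starts from the set $A'$, exhausts a large part of $A$ by using the common energy of $A'$ with what remains, and covers the rest by means of a maximal direct sum. In this paper we use this scheme to find the correct bounds in three other statements about the structure of the whole set.

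The first one concerns {\it partitions}. Put
\[
\mathcal{E}_*[A]:=\max_{A=X\sqcup Y,\ X,Y\ne\emptyset}\ \frac{|X|^2|Y|^2}{|A|\,\E(X,Y)}\,,
\]
and let $D(K)$ be the supremum of $\D[A]$ over all finite subsets of abelian groups with $\mathcal{E}_*[A]\le K$. In a later paper \cite{Sh2} Shkredov proved that
\[
K^{1/4}\log K\ \ll\ \log D(K)\ \ll\ K^{1/3}\log^2K ,
\]
which leaves the exponent of $K$ undetermined. To our knowledge these are the best previous estimates. We improve both of them and obtain, for large $K$,
\begin{equation}\label{f:main}
K^{1/3}\ \ll\ \log D(K)\ \ll\ K^{1/3},
\end{equation}
see Theorem \ref{t:main}. The lower bound is attained by sets of integers.

The second statement is due to Elekes and Ruzsa \cite{ER}. Suppose that a graph on $A$ has at least $\alpha|X||Y|$ edges across every partition $A=X\sqcup Y$, and that there are at most $\la|A|$ distinct sums along its edges. They proved that $\D[A]$ is bounded in terms of $\alpha$ and $\la$. We show in Theorem \ref{t:graph} that the best possible bound is
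\begin{equation}\label{f:pi}
\D[A]\le\la^{(\pi+o(1))/\sqrt{\alpha}}\qquad(\alpha\to0,\ \la\to\infty).
\end{equation}
In particular, the constant $\pi$ cannot be decreased.

The third statement is the regularity lemma of Green and Sisask \cite[Proposition 3.2]{GS}, see also \cite{ER}. It splits a set with $\E(A)=|A|^3/K$ into large components with small doubling and small mutual energies, and a remainder that accounts for, say, one percent of the energy. As a function of $K$, the best previous bound for the doubling of the components that we know is $\exp(O(K^{1/3}\log^2K))$, from \cite{Sh2}. We reduce it to
\begin{equation}\label{f:reg}
\exp(O(\log^2K))
\end{equation}
in Theorem \ref{t:reg}. Proposition \ref{p:cube} shows that this is optimal for components which together carry most of the energy. Thus, unlike Theorem \ref{t:BSG}, such a decomposition does not exist with polynomial bounds.

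All three upper bounds come from one change in the exhaustion argument of \cite{Sh1}. Instead of counting the translates of a fixed set $H$ that are needed to cover a portion of $A$, we sort the portions by the size of their sumset with $H$. A translate of one portion then meets a distant portion in an exponentially small set, with no loss depending on $H$ (Lemma \ref{l:layers}).

\section{Definitions}

Throughout, subsets of $\Gr$ are finite and logarithms are to base $2$. We write $[M]=\{1,\dots,M\}$ and $b\cdot A=\{ba : a\in A\}$. Constants implied by $O$, $\Omega$, $\ll$, $\gg$ are absolute unless a subscript is shown. We need the Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV}: if $H\neq\emptyset$ and $|X+H|\le L|H|$, then
\begin{equation}\label{f:PR}
|aX-bX|\le L^{a+b}|H|\qquad\mbox{for all integers } a,b\ge0 .
\end{equation}
An {\it additive quadruple} in $A$ is a solution of $x_1+x_2=x_3+x_4$ with $x_i\in A$. It {\it meets} a set if one of its entries lies in this set. A graph on $A$ is {\it $\alpha$--connected} if at least $\alpha|X||Y|$ of its edges join $X$ and $Y$, whenever $A=X\sqcup Y$.

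Let $A,H\subseteq\Gr$ and $H\ne\emptyset$. We define the {\it layers} $A_i$ of $A$ with respect to $H$. Put $A_i=\emptyset$ for $i<0$. For $i=0,1,\dots$ choose $A_i$ to be an inclusion--maximal, possibly empty, subset of $A\setminus\bigcup_{l<i}A_l$ such that
\begin{equation}\label{f:layer}
|A_i+H|\le2^i|A_i| .
\end{equation}
As soon as $2^i\ge|H|$, all the remaining elements are taken, so the layers partition $A$. The elements of $A_i$ are said to have {\it level} $i$. We write
\[
A_{\le s}=\bigcup_{i\le s}A_i\,,\qquad A_{>s}=A\setminus A_{\le s}\,,\qquad F(s)=\frac{|A_{\le s}|}{|A|}\,.
\]
This construction is a dyadic relative of Petridis' choice \cite{Petridis} of a subset minimizing $|X+H|/|X|$.

The next example gives the lower bound in \eqref{f:main}. Like the examples in \cite{ER} and \cite{Sh2}, it consists of structured sets arranged along a path. The gain comes from keeping the sumset of two neighbours within a constant factor of their size.

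\begin{exm}\label{e:path}
{\rm
Let $k\ge3$, $M=2^k$, and let $A\subset\Z$ be the union of disjoint translates $P_j$ of the progressions $2^j\cdot[M]$, $j\in[k]$. Then $|P_j+P_j|\le2M$, $|P_j+P_{j+1}|\le3M$ and $|P_1+P_k|\ge2^{k-1}M$. We claim that
\[
\D[A]\ge 2^{k-1}/k\qquad\mbox{and}\qquad\mathcal{E}_*[A]\le3k^3 .
\]
The first inequality is clear. Let $A=X\sqcup Y$. Suppose that, for some $j$, one of the two sets contains at least half of $P_j$ and the other contains at least half of $P_{j+1}$. Then \eqref{f:CS} gives $\E(X,Y)\ge M^3/48$, whereas $|X|^2|Y|^2/|A|\le k^3M^3/16$. If there is no such $j$, then one of the sets, say $X$, contains at least half of every $P_j$. In this case
\[
\E(X,Y)\ge\sum_j\E(X\cap P_j,Y\cap P_j)\ge\frac M8\sum_j|Y\cap P_j|^2\ge\frac{M|Y|^2}{8k}\ge\frac{|X|^2|Y|^2}{8k^2|A|}\,,
\]
and $8k^2\le3k^3$.
}
\end{exm}

\section{Preliminary results}

Besides Theorem \ref{t:BSG} we use its graph form, see \cite[Theorem 2.29]{TV}.

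\begin{theorem}\label{t:BSG_graph}
Let $A,B\subseteq\Gr$, $\Gamma\subseteq A\times B$ and $K,L\ge2$. Suppose that $|\Gamma|\ge|A||B|/K$ and $|\{a+b : (a,b)\in\Gamma\}|\le L\sqrt{|A||B|}$. Then there are $A'\subseteq A$ and $B'\subseteq B$ with
\[
|A'|\gg|A|/K,\qquad|B'|\gg|B|/K,\qquad|A'+B'|\le(KL)^{O(1)}\sqrt{|A||B|}\,.
\]
\end{theorem}

The following lemma collects the properties of layers. Nothing is assumed about the structure of $H$.

\begin{lemma}\label{l:layers}
Let $A,B\subseteq\Gr$ (possibly equal) be split into layers with respect to the same set $H$. Let $i,j,s\in\Z$ and $t\in\Gr$.

\noindent $(a)$ One has $|A_{\le s}+H|\le2^s|A|$, and $|Y+H|\ge2^s|Y|$ for every $Y\subseteq A_{>s}$.

\noindent $(b)$ If $A'\subseteq A$ and $|A'+H|\le2^{s-1}|A'|$, then $|A'\cap A_{\le s}|\ge|A'|/2$.

\noindent $(c)$ One has
\[
|A_j\cap(t+B_i)|\le2^{1+i-j}|B_i|\qquad\mbox{and}\qquad|A_{>j}\cap(t+B_{\le i})|\le2^{i-j}|B| .
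\]
If $H=-H$, then the same bounds hold for $t-B_i$ and $t-B_{\le i}$.
\end{lemma}
\begin{proof}
The first part of $(a)$ follows by summing \eqref{f:layer}. The second part is trivial for $s<0$. For $s\ge0$, a set $Y$ violating it could be added to $A_s$, contrary to maximality. Applying $(a)$ to $Y=A'\cap A_{>s}$, we get $(b)$.

The set $Y=A_j\cap(t+B_i)$ lies in $A_{>j-1}$, and hence
\[
2^{j-1}|Y|\le|Y+H|\le|B_i+H|\le2^i|B_i| .
\]
Similarly, $Y=A_{>j}\cap(t+B_{\le i})$ satisfies $2^j|Y|\le|B_{\le i}+H|\le2^i|B|$. If $H=-H$, then $|H-Z|=|H+Z|$ for every $Z$, so the argument applies to reflections as well.
\end{proof}

It follows that few additive quadruples have entries of very different levels.

\begin{corollary}\label{c:quadruples}
Let $H=-H$ and $i<j$. The number of additive quadruples in $A$ with lowest level $i$ and highest level $j$ is at most
$24\cdot2^{i-j}(|A_i|+\dots+|A_j|)^3$.
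\end{corollary}
\begin{proof}
There are $12$ ways to choose the positions of an entry $x\in A_i$ and an entry $y\in A_j$, and at most $(|A_i|+\dots+|A_j|)^2$ ways to choose the other two entries. The equation then reads $y=t\pm x$, with $t$ and the sign fixed. By Lemma \ref{l:layers}$(c)$ it has at most $2^{1+i-j}|A_i|$ solutions.
\end{proof}

We also need two elementary facts about sequences.

\begin{lemma}\label{l:count}
$(a)$ Let $(a_l)_{l\in\Z}$ be non--negative numbers with sum $N$, and let $T>0$, $\kappa\in(0,1]$. Call an integer $s$ {\rm light} if $a_l\le2^{\kappa|l-s|}T$ for all $l$. Then all but $O(N/(\kappa T))$ integers are light.

\noindent $(b)$ Let $F:\Z\to[0,1]$ be non--decreasing, $J$ an interval of length $|J|$, $W$ a positive integer and $\gamma>0$. The number of integers $s$ with $F(s)\in J$ and $F(s+W)-F(s-W)\ge\gamma$ is at most $2W(2+|J|/\gamma)$.
\end{lemma}
\begin{proof}
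$(a)$ An index $l$ excludes no $s$ if $a_l\le T$. Otherwise it excludes at most $1+2\kappa^{-1}\log(a_l/T)\ll a_l/(\kappa T)$ values of $s$.

$(b)$ Let $s_1<\dots<s_m$ be such integers from one residue class modulo $2W$. The intervals $(s_i-W,s_i+W]$ with $1<i<m$ are disjoint and lie between $s_1$ and $s_m$. Hence $(m-2)\gamma\le F(s_m)-F(s_1)\le|J|$.
\end{proof}

\section{The proof of the main results}

We begin with the problem on partitions.

\begin{theorem}\label{t:main}
Let $A\subseteq\Gr$ and $\mathcal{E}_*[A]\le K$, where $K\ge2$. Then
\[
\D[A]\le\exp(O(K^{1/3})) .
\]
Conversely, for every sufficiently large $K$ there is $A\subset\Z$ with $\mathcal{E}_*[A]\le K$ and $\D[A]\ge\exp(\Omega(K^{1/3}))$.
\end{theorem}
\begin{proof}
The second assertion is Example \ref{e:path} with $k=\lfloor(K/3)^{1/3}\rfloor$. For the first, put $n=|A|$. Since $\D[A]\le n$, we may assume that $n\ge40K$.

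A balanced partition shows that $\E(A)\gg n^3/K$. Take $A'$ from Theorem \ref{t:BSG} and split $A$ into layers with respect to the symmetric set $H=A'-A'$. We have $|H|\ge K^{-O(1)}n$, and $|A'+H|\le K^{O(1)}|A'|$ by \eqref{f:PR}. Lemma \ref{l:layers}$(b)$ gives $s_0=O(\log K)$ with $F(s_0)\ge K^{-C_0}$, where $C_0\ge5$ is an absolute constant. The main step is to show that
\begin{equation}\label{f:few}
|\{s\in\Z ~:~ K^{-C_0}\le F(s)\le1-K^{-C_0}\}|\ll K^{1/3}.
\end{equation}

Apply Lemma \ref{l:count}$(a)$ with $a_l=|A_l|$, $T=K^{-1/3}n$ and $\kappa=1/6$. Only $O(K^{1/3})$ integers are not light, so it suffices to count light $s$ in \eqref{f:few}. Fix such an $s$ and a positive integer $W$. A quadruple counted by $\E(A_{\le s},A_{>s})$ has lowest level $i\le s$ and highest level $j>s$. If $j-i\le W$, then all its levels belong to $(s-W,s+W]$. For each $m>W$ there are $m$ pairs $(i,j)$ with $j-i=m$, and by Corollary \ref{c:quadruples} each pair contributes at most
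\[
24\cdot2^{-m}\big((m+1)2^{m/6}T\big)^3=24(m+1)^3\,2^{-m/2}\,n^3/K .
\]
Comparing this with the assumption $\mathcal{E}_*[A]\le K$, we obtain
\begin{equation}\label{f:cut}
\frac{F(s)^2(1-F(s))^2}{K}\le\frac{\E(A_{\le s},A_{>s})}{n^3}\le\big(F(s+W)-F(s-W)\big)^3+O\left(\frac{2^{-W/3}}{K}\right).
\end{equation}
Suppose that $2^{-r-1}<\min\{F(s),1-F(s)\}\le2^{-r}$, where $r$ is a positive integer. The left--hand side of \eqref{f:cut} is then at least $2^{-2r-4}/K$. Taking $W=Cr$ with a large integer constant $C$, we get
\[
F(s+W)-F(s-W)\gg2^{-2r/3}K^{-1/3}.
\]
The value $F(s)$ lies in one of two intervals of length $2^{-r-1}$. By Lemma \ref{l:count}$(b)$, there are $O(r+r2^{-r/3}K^{1/3})$ light $s$ with this value of $r$. Summing over $r\ll\log K$, we obtain \eqref{f:few}.

Thus there is $s_1=O(K^{1/3})$ such that $X=A_{\le s_1}$ satisfies $|A\setminus X|\le K^{-C_0}n\le n/(16K)$. Since $|X+H|\le2^{s_1}n$, inequality \eqref{f:PR} gives
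\begin{equation}\label{f:X}
|2X-2X|\le\exp(O(K^{1/3}))\,n .
\end{equation}

The remaining elements are treated as in \cite{Sh1} and \cite[Section 3]{Sh2}. Let $Z\subseteq A$ be a maximal set for which the translates $X+z$, $z\in Z$, are disjoint. Then $A\subseteq X-X+Z$. Suppose that $Z$ has a subset $Z_0$ of size $m=\lceil16K\rceil$, and note that $m\le n/2$. For distinct $z,z'\in Z_0$ one has $|(A+z)\cap(A+z')|\le2|A\setminus X|$. Therefore
\[
\frac{m^2n}{4K}\le\E(Z_0,A\setminus Z_0)\le\sum_{z,z'\in Z_0}|(A+z)\cap(A+z')|\le mn+\frac{m^2n}{8K}\le\frac{3m^2n}{16K}\,,
\]
which is impossible. Hence $|Z|\le16K$, and the result follows from \eqref{f:X} and the inequality $|A+A|\le|2X-2X||Z|^2$.
\end{proof}

\begin{remark}
{\rm
Theorem \ref{t:main} determines $\log D(K)$ up to a constant factor. We do not know whether $K^{-1/3}\log D(K)$ has a limit.
}
\end{remark}

For sums along a graph the corresponding constant can be found. Here we split into layers both $A$ and the set of sums.

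\begin{theorem}\label{t:graph}
For every $\eps>0$ the following holds whenever $\la$ and $1/\alpha$ are sufficiently large in terms of $\eps$. Let $\Gamma$ be an $\alpha$--connected graph on $A\subseteq\Gr$, and suppose that the set $S=\{x+y : xy\mbox{ is an edge of }\Gamma\}$ has at most $\la|A|$ elements. Then
\[
\D[A]\le\la^{(\pi+\eps)/\sqrt\alpha}.
\]
Conversely, there are $A\subset\Z$ and $\Gamma$ satisfying these assumptions with $\D[A]\ge\la^{(\pi-\eps)/\sqrt\alpha}$.
\end{theorem}
\begin{proof}
Let $n=|A|\ge2$ and $\eps\le1/10$. It is enough to obtain the upper bound with $O(\eps)$ in place of $\eps$. We first show that, for the layers with respect to any set $H$,
\begin{equation}\label{f:few_graph}
|\{s\in\Z ~:~ \alpha^4\le F(s)\le1-\alpha^4\}|\le(\pi+O(\eps))\,\alpha^{-1/2}\log\la .
\end{equation}
Apply Lemma \ref{l:count}$(a)$ with $a_l=|A_l|+|S_l|/\la$, $T=\sqrt\alpha\,n$ and $\kappa=\eps$. All but $O_\eps(\alpha^{-1/2})$ integers are light.

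Let $s$ be light, $i\le s<j$ and $m=j-i$. We estimate the number $N(i,j)$ of edges $xy$ with $x\in A_i$, $y\in A_j$. By Lemma \ref{l:layers}$(c)$, for fixed $y$ there are at most $2^{1+i-l}|A_i|$ elements $x$ with $x+y\in S_l$, and for fixed $x$ there are at most $2^{1+l-j}|S_l|$ such elements $y$. Use the first bound for $l>l_0:=i+2\eps m$ and the second for $l\le l_0$. Since $s$ is light and $|l_0-s|\le m$, we have
\[
|A_i||A_j|\le2^{\eps m}T^2,\qquad|A_i|\le2^{\eps m}T,\qquad|S_l|\le2^{\eps m+\eps(l_0-l)}\la T\quad(l\le l_0).
\]
Hence
\[
N(i,j)\ll2^{-2\eps m}|A_i||A_j|+|A_i|\sum_{l\le l_0}2^{l-j}|S_l|\ll\big(2^{-\eps m}+\la2^{-(1-4\eps)m}\big)T^2 .
\]
If $m\ge(1+10\eps)\log\la$, then $\la\le2^{(1-5\eps)m}$ and so $N(i,j)\ll2^{-\eps m}T^2$. Thus for $W\ge(1+10\eps)\log\la$ only $O_\eps(2^{-\eps W/2}\alpha n^2)$ edges between $A_{\le s}$ and $A_{>s}$ join levels that differ by more than $W$.

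Cover $[\alpha^4,1-\alpha^4]$ by $O_\eps(\log(1/\alpha))$ disjoint subintervals $J$, on each of which the function $x(1-x)$ varies by a factor of at most $1+\eps$. Let $v_J\le1/4$ be its infimum on $J$, and put
\[
W_J=\lceil(1+10\eps)\log\la+C_\eps\log(1/v_J)\rceil .
\]
Let $s$ be light and $F(s)\in J$. If $C_\eps$ is large enough, then at most $\eps\alpha v_Jn^2$ edges between $A_{\le s}$ and $A_{>s}$ join levels that differ by more than $W_J$. As $\Gamma$ is $\alpha$--connected,
\[
\big(F(s)-F(s-W_J)\big)\big(F(s+W_J)-F(s)\big)\ge(1-\eps)\alpha v_J ,
\]
and therefore $F(s+W_J)-F(s-W_J)\ge2\sqrt{(1-\eps)\alpha v_J}$. By Lemma \ref{l:count}$(b)$ the number of such $s$ is at most
\[
4W_J+\frac{W_J|J|}{\sqrt{(1-\eps)\alpha v_J}}\,.
\]
Now
\[
\sum_J\frac{|J|}{\sqrt{v_J}}\le(1+\eps)\int_0^1\frac{dx}{\sqrt{x(1-x)}}=(1+\eps)\pi\,,\qquad\sum_J\frac{|J|\log(1/v_J)}{\sqrt{v_J}}\ll1 .
\]
So the left--hand side of \eqref{f:few_graph} does not exceed
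\[
(\pi+O(\eps))\,\alpha^{-1/2}\log\la+O_\eps\big(\alpha^{-1/2}+\log(1/\alpha)\log(\la/\alpha)\big).
\]
For large $\la$ and $1/\alpha$ the last term is at most $\eps\alpha^{-1/2}\log\la$, and \eqref{f:few_graph} follows.

Next we exhaust $A$ by suitable sets $H$. Every vertex of $\Gamma$ has degree at least $\alpha(n-1)\ge\alpha n/2$. Let $R\subseteq A$ and $|R|>\alpha n/8$. Theorem \ref{t:BSG_graph}, applied to the adjacent pairs in $A\times R$, gives $A'\subseteq A$ and $H\subseteq R$ with
\[
|A'|\gg\alpha n,\qquad|H|\gg\alpha^2n,\qquad|A'+H|\le(\la/\alpha)^{O(1)}|A'| .
\]
For the layers with respect to $H$, Lemma \ref{l:layers}$(b)$ gives $F(s_0)\ge\alpha^4$ with $s_0=O(\log(\la/\alpha))$. By \eqref{f:few_graph} and Lemma \ref{l:layers}$(a)$ there is $X_H\subseteq A$ such that
\[
|A\setminus X_H|\le\alpha^4n\qquad\mbox{and}\qquad|X_H+H|\le\la^{(\pi+O(\eps))/\sqrt\alpha}\,n .
\]
Start with $R=A$ and remove such sets $H$ from $R$ until $|R|\le\alpha n/8$. This takes $O(\alpha^{-2})$ steps. The set $X=\big(\bigcup_HH\big)\cap\bigcap_HX_H$ satisfies $|A\setminus X|\le\alpha n/8+O(\alpha^2n)\le\alpha n/4$, and
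\[
|X+X|\le\sum_H|X_H+H|\le\la^{(\pi+O(\eps))/\sqrt\alpha}\,n .
\]
For each $z\in A+A$ fix a representation $z=x+x'$. There are at least $(\alpha n/4)^2$ pairs $y,y'\in X$ such that $xy$ and $x'y'$ are edges. The triple $(x+y,x'+y',y+y')\in S\times S\times(X+X)$ determines $z$, and then $y$ and $y'$. Hence $|A+A|\le16\la^2\alpha^{-2}|X+X|$, which proves the upper bound.

For the lower bound we use a weighted form of Example \ref{e:path}. Let $k$ be the largest integer with $4\sin^2\frac{\pi}{2k}>\alpha$, so that $k=\pi/\sqrt\alpha+O(1)$. For $1\le j\le k-2$ one has the identity
\[
\sin\frac{\pi j}{k}\,\sin\frac{\pi(j+1)}{k}=4\sin^2\frac{\pi}{2k}\,\Big(\sum_{1\le i\le j}\sin\frac{\pi i}{k}\Big)\Big(\sum_{j<i<k}\sin\frac{\pi i}{k}\Big),
\]
since the two sums, multiplied by $\sin\frac{\pi}{2k}$, equal $\sin\frac{\pi j}{2k}\sin\frac{\pi(j+1)}{2k}$ and $\cos\frac{\pi j}{2k}\cos\frac{\pi(j+1)}{2k}$. Put $b=\lfloor\la\rfloor-3$ and $m_j=\lceil M\sin(\pi j/k)\rceil$ for $j\in[k-1]$. If $M$ is a large integer, then $m_1\ge b^{k-2}$ and
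\begin{equation}\label{f:weights}
m_jm_{j+1}\ge\alpha(m_1+\dots+m_j)(m_{j+1}+\dots+m_{k-1}) .
\end{equation}
Let $A$ be the union of disjoint translates $P_j$ of $b^j\cdot[m_j]$. Join $x\in P_i$ and $y\in P_j$ whenever $|i-j|\le1$. Since $|P_j+P_j|\le2m_j$ and $|P_j+P_{j+1}|\le m_j+bm_{j+1}$, we have $|S|\le\la|A|$. Also $|P_1+P_{k-1}|\ge b^{k-2}m_{k-1}$, so
\[
\D[A]\ge b^{k-2}/k^2\ge\la^{(\pi-\eps)/\sqrt\alpha}.
\]

It remains to check that the graph is $\alpha$--connected. Let $A=X\sqcup Y$, and let $e_l$ be the number of pairs in $P_l\times P_{l+1}$ separated by this partition. Choose $z_l\in P_l$ uniformly and independently. If $i<j$ and $z_i,z_j$ are separated, then so are $z_l,z_{l+1}$ for some $i\le l<j$. Hence $P_i\times P_j$ contains at most $m_im_j\sum_{i\le l<j}e_l/(m_lm_{l+1})$ separated pairs. By \eqref{f:weights}, the sum of these numbers over $i<j$ is at most $\alpha^{-1}\sum_le_l$. Separated pairs inside one set $P_j$ are themselves edges. Thus at least $\alpha|X||Y|$ edges join $X$ and $Y$.
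\end{proof}

Now we drop all connectedness assumptions and turn to the regularity lemma. Conditions $(i)$ and $(iii)$ below are those of \cite[Section 5]{Sh2}, and $(iv)$ implies the noise estimate $\E(\Omega,A)\le\omega\E(A)$ required there. The bound of \cite{Sh2} in $(ii)$ is $\exp(O(K^{1/3}(\omega\eps)^{-2/3}\log^2(K/\omega\eps)))$, so our gain is in the range $\omega\ge\eps^2/K$. In the proof we combine the layers with the ball--growing argument of Leighton and Rao \cite{LR}.

\begin{theorem}\label{t:reg}
Let $A\subseteq\Gr$, $\E(A)=|A|^3/K$ and $\eps,\omega\in(0,1/4]$. Then there is a partition $A=P_1\sqcup\dots\sqcup P_k\sqcup\Omega$ such that

\noindent $(i)$ $|P_j|\ge\sqrt{\omega/(2K)}\,|A|$ for all $j$;

\noindent $(ii)$ $\D[P_j]\le\exp\big(O(\omega^{-1}\log(K/\omega)\log(K/\omega\eps))\big)$ for all $j$;

\noindent $(iii)$ $\E(P_i,P_j)\le\eps|P_i|^2|P_j|^2/|A|$ for all $i\ne j$;

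\noindent $(iv)$ $\sum_j\E(P_j)\ge(1-\omega)\E(A)$.
\end{theorem}
\begin{proof}
Put $n=|A|$, $L=K/\omega$, $\eta=\omega/12$ and $W=\lceil C\log(L/\eps)\rceil$, where $C$ is a large absolute constant. For $X\subseteq A$ let $e(X)$ be the number of additive quadruples in $A$ whose first entry lies in $X$. The function $e$ is additive, $e(X)\ge\E(X)$ and $e(A)=\E(A)$. By symmetry, at most $4e(X)$ quadruples meet $X$.

Start with $R=A$ and repeat the following step while $\E(R)\ge\eta\E(A)$. Theorem \ref{t:BSG} gives $R'\subseteq R$ with $|R'|\ge L^{-O(1)}n$ and $\D[R']\le L^{O(1)}$. Split $R$ into layers with respect to $H=R'-R'$. By \eqref{f:PR} and Lemma \ref{l:layers}$(b)$, there is $s_0=O(\log L)$ such that $R_{\le s_0}$ contains at least half of $R'$. Put $B_r=R_{\le s_0+rW}$. Then \eqref{f:CS} gives
\[
e(B_0)\ge\E(R'\cap B_0)\ge L^{-O(1)}n^3 .
\]
Since $e(B_r)\le n^3$ for all $r$, there is $r\ll\omega^{-1}\log L$ with $e(B_{r+1})\le(1+\eta)e(B_r)$. Call $B_r$ a {\it core} and $B_{r+1}\setminus B_r$ a {\it shell}, and replace $R$ by $R\setminus B_{r+1}$.

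The core has at least $L^{-O(1)}n$ elements, so there are at most $L^{O(1)}$ steps. We have $|B_r+H|\le2^{s_0+rW}n$ and $|H|\ge L^{-O(1)}n$. Thus by \eqref{f:PR} every core satisfies the bound in $(ii)$. Further, Lemma \ref{l:layers}$(c)$ shows that each set $t\pm B_r$ contains at most $2^{-W}n$ elements of $R\setminus B_{r+1}$. As in Corollary \ref{c:quadruples}, at most $12\cdot2^{-W}n^3$ additive quadruples in $A$ meet both $B_r$ and $R\setminus B_{r+1}$.

Call a quadruple {\it mixed} if it meets two different cores, or a core and the final set $R$. Summing over the steps and taking $C$ large, we see that the number of mixed quadruples is at most
\begin{equation}\label{f:mixed}
\frac{\eps\omega^2n^3}{12K^2}\le\eta\E(A).
\end{equation}
Let $P_1,\dots,P_k$ be the cores satisfying $(i)$, and let $\Omega$ be the rest of $A$. Then $(iii)$ follows from \eqref{f:mixed}, because $|P_i|^2|P_j|^2/n\ge\omega^2n^3/(4K^2)$.

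A quadruple that does not lie inside one of the sets $P_j$ belongs to one of four classes. It may meet a shell. The values of $e$ on the shells add up to at most $\eta\E(A)$, so this gives at most $4\eta\E(A)$ quadruples. It may be mixed, or it may lie in the final set $R$, and each of these cases gives at most $\eta\E(A)$ quadruples. Finally, it may lie in a core $B$ violating $(i)$. The number of such quadruples is at most $\sum_B|B|^3\le\omega n^3/(2K)$. The total is at most $(6\eta+\omega/2)\E(A)=\omega\E(A)$, which proves $(iv)$.
\end{proof}

For fixed $\omega$ and $\eps\ge K^{-O(1)}$, Theorem \ref{t:reg} gives \eqref{f:reg}. Our last result shows that this cannot be improved, even if one asks only for $(iv)$. The path of Example \ref{e:path} is now replaced by a cube, which has no sparse cuts into pieces of small diameter.

\begin{proposition}\label{p:cube}
For arbitrarily large $K$ there are an abelian group $\Gr$ and a set $A\subseteq\Gr$ with $\E(A)=|A|^3/K$ and the following property. If $P_1,\dots,P_k\subseteq A$ are disjoint and $\sum_j\E(P_j)\ge0.9\,\E(A)$, then $\D[P_j]\ge\exp(\Omega(\log^2K))$ for some $j$.
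\end{proposition}
\begin{proof}
Let $d$ be large, let $p\in[2^d,2^{d+1}]$ be a prime, and put $q=p^2$. Let $V=\F_p^2$ and $U=\{(x,x^2) : x\in\F_p\}\subset V$. This is a Sidon set, so $\E(U)\le2q$. In $V\times V$ consider three sets of size $q$, namely,
\[
L_0=V\times\{0\},\qquad L_1=\{0\}\times V,\qquad L_*=U\times U .
\]
For $a\in\{0,1\}$, every element of $L_a+L_a$ has $q$ representations, and every element of $L_a+L_*$ has $p$ representations. Thus
\[
\E(L_a)=q^3,\qquad\E(L_a,L_*)=q^{5/2},\qquad\E(L_0,L_1)=q^2,\qquad\E(L_*)\le4q^2 .
\]

Write each edge $e$ of the cube $\{0,1\}^d$ as a word in $\{0,1,*\}^d$ with exactly one star, and put $X_e=L_{e_1}\times\dots\times L_{e_d}$. Let $\rho(e,e')$ be the number of positions in which one of the two words has $0$ and the other has $1$. Two distinct edges are adjacent if and only if $\rho(e,e')=0$. Energy is multiplicative over Cartesian products, so for all $e,e'$
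\begin{equation}\label{f:cube}
\E(X_e,X_{e'})\le4q^{3d-1-\rho(e,e')} .
\end{equation}
For distinct adjacent edges, every element of $X_e+X_{e'}$ has exactly $q^{d-1}$ representations, and $\E(X_e,X_{e'})=q^{3d-1}$.

Choose distinct integers $f_e$ forming a Sidon set, and let
\[
A=\bigcup_e\{f_e\}\times X_e\subset\Z\times(V\times V)^d .
\]
For $P\subseteq A$ let $P^e=\{x : (f_e,x)\in P\}$. By the Sidon property,
\begin{equation}\label{f:split}
\E(P)=\sum_e\E(P^e)+2\sum_{e\ne e'}\E(P^e,P^{e'}),
\end{equation}
where the last sum is over ordered pairs. For $P=A$ the $2^dd(d-1)$ adjacent pairs contribute $E_0=2^{d+1}d(d-1)q^{3d-1}$. By \eqref{f:cube} all the other terms contribute $O(1/d+2^d/q)E_0=o(E_0)$. Since $|A|=d2^{d-1}q^d$, we get $d\ll\log K\ll d$.

Now let $P_1,\dots,P_k$ be as in the statement, and put $w_e(j)=|P_j^e|/q^d$. Then $\sum_jw_e(j)\le1$. For adjacent $e,e'$, the number of representations computed above gives
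\[
\sum_j\E(P_j^e,P_j^{e'})\le q^{d-1}\sum_j|P_j^e||P_j^{e'}|=q^{3d-1}\langle w_e,w_{e'}\rangle .
\]
By \eqref{f:split}, the mean of $\langle w_e,w_{e'}\rangle$ over adjacent pairs is at least $0.9-o(1)$. So this product exceeds $1/2$ for a proportion at least $0.8-o(1)$ of the pairs.

Give an edge $e$ the colour $j$ if $w_e(j)>1/2$. If $\langle w_e,w_{e'}\rangle>1/2$, then both edges are coloured. Their colours coincide, since otherwise the maximal coordinates $a,b>1/2$ of the two vectors would give $\langle w_e,w_{e'}\rangle\le a(1-b)+(1-a)b\le1/2$.

Give each vertex $v$ a most frequent colour among its edges, and let $m(v)$ be the number of its edges of this colour. At most $m(v)(d-1)$ ordered pairs of distinct edges at $v$ share a colour. Hence the mean of $m(v)$ is at least $(0.8-o(1))d\ge3d/4$, and so at least half of all edges have the same colour as both their endpoints. These edges form a graph of average degree at least $d/2$, which has a subgraph of minimum degree at least $d/4$. In this subgraph we can greedily find a path of at least $d/4$ edges, all in different directions. Its edges have a common colour $j$, and its first and last edges satisfy $\rho(e,e')\ge d/4-2$. By \eqref{f:CS} and \eqref{f:cube},
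\[
|P_j+P_j|\ge|P_j^e+P_j^{e'}|\ge\frac{(q^d/2)^4}{\E(X_e,X_{e'})}\ge\frac{q^{d+d/4-1}}{64}\,.
\]
Dividing by $|P_j|\le d2^{d-1}q^d$ and using $q\ge4^d$, we obtain $\D[P_j]\ge\exp(\Omega(d^2))=\exp(\Omega(\log^2K))$.
\end{proof}

\end{document}
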